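\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Symplectic Hessians and the Schwarz lemma]{A short proof of the third-order estimate for convex functions with symplectic Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Santiago Arellano recently used hyper-K\"ahler geometry to estimate the third derivatives of a convex function whose Hessian takes values in ${\rm Sp}(2m,\R)$. We derive his estimate, with the same constant $3m$, from one matrix identity and one application of the Schwarz lemma. The proof gives a dimension-free bound in the operator norm. Read backwards, it shows that the best constant in his estimate grows linearly in $m$.
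\end{abstract}


\maketitle

\section{Introduction}

The purpose of this note is to give a short and elementary proof of

\begin{theorem}[Santiago Arellano {\cite[Thm 1.1]{SA}}]\label{thm:main}
Suppose that $U\subset\R^{2m}$ is open and that the Hessian of $u\in C^\infty(U)$ is a positive definite symplectic matrix at each point. Write $R$ for the scalar curvature of the metric $g=\Hess(u)$, and $\delta(x)\in(0,\infty]$ for the distance from $x$ to $\partial U$ in the constant metric $g|_x$. Then
\begin{equation}\label{eq:main}
R(x)\geq0\quad\text{and}\quad\sqrt{R(x)}\leq\frac{3m}{\delta(x)}\quad\text{for every } x\in U.
\end{equation}
When $U=\R^{2m}$, the curvature $R$ vanishes and $u$ is a quadratic polynomial. The estimate becomes false if $3m$ is replaced by a number less than $\sqrt m$.
\end{theorem}

Such a function solves the Monge-Amp\`ere equation $\det\Hess(u)=1$, and for $m=1$ every smooth convex solution qualifies. Entire convex solutions on $\R^n$ are quadratic by the theorems of J\"orgens \cite{Jor} ($n=2$), Calabi \cite{Cal} ($n\leq5$) and Pogorelov \cite{Pog} (all $n$). Calabi also obtained a local estimate of the form \eqref{eq:main} for $n\leq 5$, with large constants. In the plane, Nitsche \cite{Nit} gave a complex-analytic argument, built on Lewy's change of variables $x\mapsto x+\nabla u(x)$ \cite{Lewy}, which leads to the constant $4$. The proof of Theorem \ref{thm:main} in \cite{SA}, the only one we know of, carries Nitsche's holomorphic function over to $m>1$. It does so by passing to a hyper-K\"ahler metric on $U\times\R^{2m}$, extending the Pedersen-Poon ansatz \cite{PP}, and using a partial Legendre transform to produce a holomorphic map into the Siegel upper half-space. This map is then transferred to Lewy's coordinates, and the curvature is expressed through its derivatives.

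We show that none of these constructions is needed. Define $F$ by $F(x+\nabla u)=x-\nabla u$. The Jacobian of $F$ is the Cayley transform $(I-H)(I+H)^{-1}$ of $H=\Hess(u)$, which changes sign when $H$ is inverted. The symplectic condition says exactly that conjugation by the complex structure of $\R^{2m}=\C^m$ inverts $H$. So $F$ is antiholomorphic. The Schwarz lemma now gives one inequality for $DF$, from which we read off both the size of the domain of $F$ and the size of $D^3u$. In this way we prove the following bound in Section \ref{sec:proof}. Summing it over an orthonormal basis gives \eqref{eq:main}.

\begin{theorem}\label{thm:op}
In the setting of Theorem \ref{thm:main}, if $x\in U$ and $a,b,c$ are $g|_x$-unit vectors, then
$$|D^3u(x)(a,b,c)|\leq\frac{3}{\delta(x)}.$$
\end{theorem}

The outline of the argument is still Nitsche's, and $\overline F$ is the map $f$ of \cite[Lemma 2.15]{SA}. The idea of gaining a factor $4/3$ in the radius from the Schwarz lemma is taken from \cite[Lemma 2.17]{SA}. Lewy's transformation was used in all dimensions by Yuan \cite{Yuan} for the special Lagrangian equation, and it is classical that the Cayley transform turns symplectic matrices into Hamiltonian ones. Our contribution is to notice that this fact replaces the geometric part of \cite{SA}, and that working with the real Jacobian also removes the curvature computation in holomorphic coordinates.

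Section \ref{sec:examples} concerns lower bounds. Example \ref{ex:product}, which is the one used in \cite{SA}, gives the last assertion of Theorem \ref{thm:main}. We close with a supplement, not needed for either theorem, which improves on $\sqrt m$ for large $m$ and shows that $3m$ has the correct order of growth.

\begin{proposition}\label{prop:linear}
The estimate \eqref{eq:main} becomes false if $3m$ is replaced by a number less than $m/28$.
\end{proposition}

\section{Lewy's transformation and proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Normalization and scalar curvature}

Identify $\R^{2m}$ with $\C^m$ and let $J$ be multiplication by $\sqrt{-1}$. We write $B_r$ for the open Euclidean ball of radius $r$ about $0$, $\|\cdot\|$ for the operator norm, and $H=\Hess(u)$. As $H$ is symmetric, the symplectic condition $H^\top JH=J$ reads
\begin{equation}\label{eq:symp}
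J^{-1}HJ=H^{-1}.
\end{equation}

Fix $x_0\in U$ and put $P=H(x_0)^{-1/2}$. Taking inverses and positive square roots in \eqref{eq:symp} gives $J^{-1}PJ=P^{-1}$, so $P$ is symplectic. Hence the Hessian $PHP$ of $x\mapsto u(x_0+Px)$ is again symplectic. The quantities to be estimated are invariant under this affine change of variables and under adding a linear function to $u$. It therefore suffices to prove the estimates at the origin, assuming
\begin{equation}\label{eq:norm}
\nabla u(0)=0,\qquad H(0)=I.
\end{equation}
Then $\delta(0)$ is the Euclidean distance from $0$ to $\partial U$. We include the proof of the next formula, which is due to Calabi \cite{Cal}.

\begin{lemma}\label{lem:curv}
If \eqref{eq:norm} holds, then $R(0)=\frac14\sum_{i,j,k=1}^{2m}u_{ijk}(0)^2$.
\end{lemma}

\begin{proof}
The Christoffel symbols of $g$ form the matrices $\Gamma_i=\frac12H^{-1}\partial_iH$. Thus $\partial_i\Gamma_j-\partial_j\Gamma_i=-2[\Gamma_i,\Gamma_j]$, and the curvature matrices are $\partial_i\Gamma_j-\partial_j\Gamma_i+[\Gamma_i,\Gamma_j]=[\Gamma_j,\Gamma_i]$. At the origin this gives
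$$R=\sum_{i,j}\langle[\Gamma_j,\Gamma_i]e_j,e_i\rangle=\frac14\sum_{i,j,k}(u_{ijk}^2-u_{iik}u_{jjk}).$$
By \eqref{eq:symp} we have $\det H\equiv1$, so $\sum_iu_{iik}(0)=\partial_k(\det H)(0)=0$.
\end{proof}

\subsection{The estimate}

Assume \eqref{eq:norm}, fix $0<r<\delta(0)$, and set $T(x)=x+\nabla u(x)$ on $\overline{B_r}\subset U$. By convexity $\langle T(x)-T(y),x-y\rangle\geq|x-y|^2$, and $DT=I+H$ is invertible. So $T$ maps $B_r$ diffeomorphically onto a bounded open set $\Omega\ni0$, and $\overline{B_r}$ homeomorphically onto $\overline\Omega$. Let $\rho=\dist(0,\partial\Omega)$ and define $F:\overline\Omega\to\C^m$ by
$$F(T(x))=x-\nabla u(x).$$
Then $F$ is continuous on $\overline\Omega$ and smooth in $\Omega$, we have $F(0)=0$, and by the chain rule
\begin{equation}\label{eq:cayley}
DF(T(x))=(I-H(x))(I+H(x))^{-1}\quad\text{for } x\in B_r.
\end{equation}

\begin{lemma}\label{lem:schwarz}
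We have $\|DF(\sigma)\|\leq|\sigma|/\rho$ for all $\sigma\in B_\rho$.
\end{lemma}

\begin{proof}
The matrix \eqref{eq:cayley} is symmetric, with eigenvalues $(1-\lambda)/(1+\lambda)$ where $\lambda>0$ runs over the eigenvalues of $H$. Hence $\|DF\|<1$ and $DF(0)=0$. By \eqref{eq:symp},
$$J^{-1}(DF)J=(I-H^{-1})(I+H^{-1})^{-1}=(H-I)(H+I)^{-1}=-DF.$$
So $F$ is antiholomorphic, and therefore so is its directional derivative $\sigma\mapsto DF(\sigma)a$ for each fixed $a$. For unit vectors $a,b,v\in\C^m$, the function
$$\zeta\mapsto\sum_{j=1}^m b_j\,\overline{(DF(\zeta v)a)_j}$$
is thus holomorphic on the disk $|\zeta|<\rho$, bounded by $1$, and zero at $\zeta=0$. By the Schwarz lemma its modulus is at most $|\zeta|/\rho$. Now take the supremum over $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:op}]
Choose $\sigma_*\in\partial\Omega$ with $|\sigma_*|=\rho$. Then $\sigma_*=T(x_*)$ with $|x_*|=r$, and $2x_*=\sigma_*+F(\sigma_*)$ by the definition of $F$. Lemma \ref{lem:schwarz} gives
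$$2r\leq\rho+\int_0^1|DF(t\sigma_*)\sigma_*|\,dt\leq\rho+\int_0^1t\rho\,dt=\frac{3\rho}{2},$$
that is, $4/\rho\leq3/r$. On the other hand, $T(x)=2x+O(|x|^2)$, so \eqref{eq:cayley} and the same lemma give
$$\|I-H(x)\|\leq\frac{|T(x)|}{\rho}\,\|I+H(x)\|=\frac{4|x|}{\rho}+O(|x|^2)\quad\text{as }x\to0.$$
Hence $\|\partial_aH(0)\|\leq4/\rho\leq3/r$ for every unit vector $a$. Since $D^3u(a,b,c)=\langle(\partial_aH)b,c\rangle$, the theorem follows by letting $r\to\delta(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume \eqref{eq:norm}. By Lemma \ref{lem:curv} and Theorem \ref{thm:op},
$$0\leq R(0)=\frac14\sum_{i,j=1}^{2m}|\partial_iH(0)e_j|^2\leq\frac{(2m)^2}{4}\cdot\frac{9}{\delta(0)^2}=\Bigl(\frac{3m}{\delta(0)}\Bigr)^2.$$
This is \eqref{eq:main}. If $U=\R^{2m}$, then $\delta\equiv\infty$, so $R\equiv0$, and $D^3u\equiv0$ by Theorem \ref{thm:op}. The lower bound $\sqrt m$ for the constant is checked in Example \ref{ex:product}.
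\end{proof}

\section{Examples and lower bounds}\label{sec:examples}

\subsection{A product solution}

\begin{example}[{\cite[Example 3.1]{SA}}, where the metric for $m=1$ is credited to Bryant]\label{ex:product}
Write the coordinates of $\C^m$ as $s_j+\sqrt{-1}\,t_j$, and let
$$u=\sum_{j=1}^m\Bigl(\frac{s_j^2}{2t_j}+\frac{t_j^3}{6}\Bigr)\quad\text{on}\quad U=\{t_1>0,\ldots,t_m>0\}.$$
The Hessian is block diagonal, with one block
$$\begin{pmatrix}1/t_j&-s_j/t_j^2\\-s_j/t_j^2&t_j+s_j^2/t_j^3\end{pmatrix}$$
for each complex coordinate. These blocks are positive definite with determinant $1$, so $H$ is positive definite and symplectic. At the point where all $s_j=0$ and all $t_j=1$ we have $H=I$ and $\delta=1$. The only nonzero third derivatives there are $u_{t_jt_jt_j}=1$ and $u_{s_js_jt_j}=-1$, the latter in three orderings. Lemma \ref{lem:curv} gives $R=\frac14(1+3)m=m$, so $\delta\sqrt R=\sqrt m$ at this point.
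\end{example}

\subsection{Linear growth of the best constant}

To prove Proposition \ref{prop:linear} we prescribe $F$ and recover $u$. For a real trilinear form $C$ on $\R^{2m}$, let $\|C\|$ be the maximum of $|C(a,b,c)|$ over unit vectors, and let $|C|^2$ be the sum of the squares of its entries in an orthonormal basis. For $m=1$ the following construction gives the deltoid of \cite[Example 3.2]{SA}.

\begin{lemma}\label{lem:inverse}
Let $p$ be the real part of a homogeneous holomorphic cubic on $\C^m$, and suppose that $C=D^3p$ satisfies $\|C\|\leq1$. Then there is a function $u$ as in Theorem \ref{thm:main} with $\delta(0)\sqrt{R(0)}\geq|C|/2$.
\end{lemma}

\begin{proof}
The symmetric matrix $W(\sigma)=\Hess(p)(\sigma)=C(\sigma,\cdot,\cdot)$ satisfies $J^{-1}WJ=-W$ and $\|W(\sigma)\|\leq|\sigma|$. Hence $X(\sigma)=\frac12(\sigma+\nabla p(\sigma))$ has positive definite Jacobian on $B_1$, and maps $B_1$ diffeomorphically onto an open set $U\ni0$. Since $\partial U\subset X(\partial B_1)$ and $|\nabla p|\leq\frac12$ on $\partial B_1$, we have $\dist(0,\partial U)\geq\frac14$.

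The map $x\mapsto X^{-1}(x)-x$ has the symmetric Jacobian $H=(I-W)(I+W)^{-1}$, with $W$ evaluated at $X^{-1}(x)$. As $U$ is simply connected, this map is the gradient of a function $u$. The matrix $H$ is positive definite, and it satisfies \eqref{eq:symp} because $J^{-1}WJ=-W$. From $X^{-1}(x)=2x+O(|x|^2)$ we get
$$H(x)=I-4C(x,\cdot,\cdot)+O(|x|^2).$$
So \eqref{eq:norm} holds, $\delta(0)\geq\frac14$, and $\sqrt{R(0)}=2|C|$ by Lemma \ref{lem:curv}.
\end{proof}

It remains to make $|C|/\|C\|$ large. We use the standard random sign argument of Kahane, Salem and Zygmund \cite{Kah}; see \cite{KT} for general results on this ratio for symmetric tensors.

\begin{proof}[Proof of Proposition \ref{prop:linear}]
Choose independent uniform signs $\varepsilon_{jk\ell}$ for $1\leq j\leq k\leq\ell\leq m$, extend them symmetrically to all triples, and let $p(z)=\frac16{\rm Re}\sum\varepsilon_{jk\ell}z_jz_kz_\ell$. Then $C=D^3p$ satisfies
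$$C(a,b,c)={\rm Re}\sum_{j,k,\ell=1}^m\varepsilon_{jk\ell}\,a_jb_kc_\ell,\qquad|C|^2=4m^3.$$
For fixed unit vectors $a,b,c$, write $C(a,b,c)=\sum_\nu\varepsilon_\nu\tau_\nu$, where $\nu$ runs over the nondecreasing triples. Each $\tau_\nu$ collects at most six terms ${\rm Re}(a_jb_kc_\ell)$, so $\sum\tau_\nu^2\leq6$ by Cauchy-Schwarz. Hoeffding's inequality \cite{Hoe} states that $|\sum\varepsilon_\nu\tau_\nu|>s$ has probability at most $2\exp(-s^2/(2\sum\tau_\nu^2))$. Hence $|C(a,b,c)|>14\sqrt m$ has probability at most $2e^{-49m/3}$.

Let $N$ be a maximal $\frac16$-separated subset of the unit sphere. Comparing volumes shows that $N$ has at most $13^{2m}$ points. Since $2\cdot13^{6m}e^{-49m/3}<1$, some choice of signs gives $|C(a,b,c)|\leq14\sqrt m$ for all $a,b,c\in N$. Every unit vector lies within $\frac16$ of $N$, so for this choice $\|C\|\leq14\sqrt m+\frac36\|C\|$, that is, $\|C\|\leq28\sqrt m$. Lemma \ref{lem:inverse}, applied to $p/(28\sqrt m)$, yields a function $u$ with $\delta(0)\sqrt{R(0)}\geq m/28$.
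\end{proof}

\end{document}
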